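\documentclass[11pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Localizable ideal measurements]{Localizable Ideal Measurements and Systems of Imprimitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\begin{abstract}
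An observable of a system shared by distant parties usually cannot be
measured ideally, with the L\"uders state update, unless the parties
communicate. We determine when local operations and shared entanglement
suffice. For any number of parties, any finite local dimensions and
spectral projections of any rank, an ideal measurement is localizable if
and only if it is the restriction, to an invariant product subspace, of a
measurement whose projections are permuted by an irreducible finite group
at each site. Infinite-dimensional entanglement gives no further examples,
and the outcome can always be recovered from local classical records. For
two parties, the localizable measurements are those that measure a product
in a finite group. Hyperlinear groups describe in the same way the
measurements that can be performed to arbitrary accuracy, and arbitrary
groups describe those that can be performed with commuting-operator
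entanglement. All three properties are undecidable. The classification was
previously known for two parties and projections of rank one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The ideal measurement of an observable with spectral projections $P_k$
transforms a state by the channel
\[
  \cE_P(\rho)=\sum_kP_k\rho P_k .
\]
If the system is spread over spacelike separated laboratories, this rule
can transmit a signal, so that some observables cannot be measured in this
way. The question of which ones can goes back to Landau and Peierls
\cite{LP}, Aharonov and Albert \cite{AA}, and Sorkin \cite{Sorkin}.
Beckman, Gottesman, Nielsen and Preskill \cite{BGNP} gave it a precise
form. They call a channel \emph{localizable} if the parties can implement
it by local operations and shared entanglement, without communication.
They also showed that an ideal measurement can fail to be localizable even
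when it transmits no signal.

We classify the localizable ideal measurements of finite-dimensional
systems. The answer is that \emph{each of them measures a coset in a finite
group}. The number of parties and the ranks of the projections are
arbitrary, and the shared state may be infinite-dimensional.

\subsection*{The classification theorem}
Let $\cH=\cH_1\otimes\dots\otimes\cH_n$, and let $P=(P_k)$ be a family of
nonzero projections with sum $I$. The main result is
Theorem~\ref{thm:main}, whose central assertion is the following.

\medskip
\textbf{Classification Theorem.}
\emph{The channel $\cE_P$ is localizable if and only if there are
finite-dimensional spaces $\widehat\cH_i\supseteq\cH_i$, irreducible finite
groups $N_i\le U(\widehat\cH_i)$, and a projective measurement $\widehat P$
on $\bigotimes_i\widehat\cH_i$ whose projections are permuted by every
$N_i$, leave $\cH$ invariant, and restrict to $P$.}
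\medskip

The group $N_1\times\dots\times N_n$ acts irreducibly, and $\widehat P$ is
a system of imprimitivity for it. Hence the representation is induced from
a subgroup, and the outcomes are the cosets of that subgroup. When the
condition holds, there is a protocol with finite-dimensional entanglement
in which the outcome is a function of classical data produced by the
parties.

For projections of rank one no enlargement is needed: the measurement is
localizable exactly when, at each site, the unitaries that permute its
projections act irreducibly (Corollary~\ref{cor:complete}). For $n$
separated qubits, the localizable bases are thus the stabilizer bases, up
to local unitaries. The localizable measurements of arbitrary rank on $n$
qubits are the joint measurements of commuting product unitaries
(Corollary~\ref{cor:qubits}). This last description already fails for two
qutrits.

\subsection*{Why a group must appear}
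A protocol for $\cE_P$ leaves the ancillas in a vector $\phi_k$ that
records the outcome. Let $a$ be an operator on the system of one party,
and let $m$ be an operator on the ancilla of the same party. Locality
forces
\[
  \sum_{l,k}\langle m\phi_k,\phi_l\rangle\,P_laP_k
\]
to act on the system of that party alone. As maps of $a$, these expressions
are Schur multipliers. They commute with one another although the
operators $m$ do not, so they decompose the local matrix algebra into joint
eigenspaces. We show that all transitions $k\to l$ caused by one eigenspace
are reproduced on the records by a single local partial isometry. These
partial isometries generate a group that grades the matrix algebra, and the
groups of different parties commute. This is Lemma~\ref{lem:key}, on which
all the necessary conditions in the paper rest.

\subsection*{Two parties and three kinds of protocol}
For $n=2$ there is an explicit normal form. Take a group $\Gamma$, a finite
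subgroup $L$ that indexes a generalized Bell basis $(\xi_\ell)$ of
$\C^d\otimes\C^d$, and finitely many elements $a_x,b_y\in\Gamma$. On
$(\C^X\otimes\C^d)\otimes(\C^d\otimes\C^Y)$ let
\begin{equation}\label{eq:group-measurement}
  \Ran P_g=\operatorname{span}
  \{e_x\otimes\xi_\ell\otimes e_y:\ a_x\,\ell\,b_y=g\}
  \qquad(g\in\Gamma).
\end{equation}
Theorem~\ref{thm:two} shows that, up to local unitaries, these are all the
examples, and that the kind of protocol determines the class of groups:
\begin{center}
\begin{tabular}{l|l}
protocol & group $\Gamma$\\ \hline
exact, with tensor-product entanglement & finite\\
arbitrarily accurate, with tensor-product entanglement & hyperlinear\\
exact, with commuting-operator entanglement & arbitrary
\end{tabular}
\end{center}
Theorem~\ref{thm:other} gives criteria for the last two kinds of protocol
for every $n$. In each fixed dimension only finitely many measurements
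occur up to local unitaries (Corollary~\ref{cor:finite}). Nevertheless no
algorithm decides whether a given measurement is one of them, even for two
parties and observables diagonal in a product basis
(Corollary~\ref{cor:undecidable}).

\subsection*{Earlier work and scope}
Aharonov, Albert and Vaidman \cite{AAV} gave protocols for sums and modular
sums of local observables. Popescu and Vaidman \cite{PV} settled the case
of nondegenerate observables of two qubits; see \cite{GDS} for a recent
account. Beckman et al.\ \cite{BGNP} showed that stabilizer measurements
are localizable, described the nonsignalling bipartite measurements of rank
one, and found a necessary condition for localizability in terms of
eigenvectors. Akibue and Miyazaki \cite{AM} classified the localizable
bases of $\C^d\otimes\C^d$ that contain a vector of full Schmidt rank, and
conjectured the answer for all bipartite bases. Younis \cite{Younis} proved
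their conjecture. His theorem is the closest earlier result, and it
corresponds to the case of \eqref{eq:group-measurement} in which the
products $a_x\ell b_y$ are all distinct. Its proof uses the block structure
that \cite{BGNP} provides for bipartite bases, and it does not cover
degenerate observables, more parties, or approximate protocols.

If the state after the measurement is disregarded, every observable can be
measured with enough entanglement \cite{Vaidman}. The resulting question of
cost \cite{Pauwels} is a different problem. For general channels, the set
implemented with finite entanglement is not closed \cite{LTW}, and
approximate realizability in quantum field theory is undecidable
\cite{MSN}. Slofstra \cite{Slofstra} used approximation properties of
groups to separate models of quantum correlations. Section~\ref{sec:undec}
finds such phenomena among ideal measurements.

Several tools are borrowed. Lemma~\ref{lem:grading} is the unitary form of
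a theorem of Bahturin and Zaicev \cite{BZ}. The protocol of
Proposition~\ref{prop:teleport} is a form of gate teleportation \cite{GC},
and extends the known protocols for Bell bases \cite{AM,GDS}. The exchange
of subsystems in Theorem~\ref{thm:other} is a device familiar from
\cite{ANW}. We also use Mal'cev's reduction to finite fields \cite{Malcev}
and Kirchberg's theorem on amenable traces \cite{Kirchberg}. The measured
system is finite-dimensional throughout; observables with continuous
spectrum are not treated.

Sections~\ref{sec:setting} and~\ref{sec:basic} contain definitions and
elementary facts. Section~\ref{sec:main} proves the classification.
Section~\ref{sec:other} treats approximate and commuting protocols and the
case of two parties, and Section~\ref{sec:undec} deduces undecidability.

\section{Setting and definitions}\label{sec:setting}

The spaces $\cH_1,\dots,\cH_n$ are finite-dimensional, $\cH$ is their
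tensor product, and $B_i=B(\cH_i)$ is regarded as a subalgebra of $B(\cH)$.
Inner products are linear in the first variable. We write $e_x$ for
standard basis vectors, $e_{xy}$ for matrix units, and $e$ for the identity
of a group.

A \emph{measurement} is a family $P=(P_k)_{k\in\Sigma}$ of nonzero
orthogonal projections on $\cH$ with sum $I$. Zero projections that arise
in a construction are discarded. The measurement is \emph{complete} if
every $P_k$ has rank one. Two measurements are \emph{equivalent} if they
differ by local unitaries and a relabelling of outcomes.

\begin{definition}
A \emph{protocol} consists of a Hilbert space $\cK$, a unit vector
$\psi\in\cK$, pairwise commuting von Neumann algebras
$M_1,\dots,M_n\subseteq B(\cK)$, and unitaries $U_i\in B_i\otimes M_i$.
It \emph{implements} the channel $\rho\mapsto\Tr_\cK(V\rho V^*)$, where
\[
  V\xi=U_1\cdots U_n(\xi\otimes\psi)\qquad(\xi\in\cH).
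\]
It is a \emph{tensor protocol} if $\cK=\bigotimes_i\cK_i$ and
$M_i=B(\cK_i)$. The measurement $P$ is
\begin{itemize}
\item \emph{localizable} if a tensor protocol implements $\cE_P$;
\item \emph{approximately localizable} if $\cE_P$ is a limit of channels
implemented by tensor protocols;
\item \emph{commuting-localizable} if some protocol implements $\cE_P$.
\end{itemize}
\end{definition}

The spaces $\cK_i$ may be infinite-dimensional. By purification and
Stinespring dilation, mixed shared states and arbitrary local channels give
nothing new, so the first notion is that of \cite{BGNP}. It does not ask
that the outcome be available to anyone. We say that $P$ is
\emph{localizable with readout} if there are a finite-dimensional shared
state, local instruments with finitely many results, and a function from
tuples of local results to $\Sigma$, such that the total operation
belonging to the value $k$ is $\rho\mapsto P_k\rho P_k$.

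A \emph{grading} of a matrix algebra $B$ by a group $G$ is a decomposition
$B=\bigoplus_{g\in G}B(g)$ with $B(g)B(h)\subseteq B(gh)$ and
$B(g)^*=B(g^{-1})$. Elements of $B(g)$ are \emph{homogeneous of degree}
$g$. The space $B(e)$ is a unital $*$-subalgebra.

\begin{definition}\label{def:model}
A \emph{model} of $P$ consists of finitely generated groups
$G_1,\dots,G_n$, a grading of each $B_i$ by $G_i$, and a transitive action
of $G=G_1\times\dots\times G_n$ on a set $\Omega\supseteq\Sigma$, such that
\begin{equation}\label{eq:model}
  P_laP_k=0\qquad\text{whenever }a\in B_i(g)\text{ and }l\ne gk.
\end{equation}
The model is \emph{finite} if $G$ is finite, and \emph{free} if each
factor $G_i$ acts freely on $\Omega$.
\end{definition}

With $P_\omega=0$ for $\omega\notin\Sigma$, condition \eqref{eq:model} is
equivalent to
\begin{equation}\label{eq:covariance}
  aP_\omega=P_{g\omega}a\qquad(a\in B_i(g),\ \omega\in\Omega).
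\end{equation}
In a free model, different degrees occupy disjoint sets of blocks
$P_l(\cdot)P_k$. Hence $B_i(e)$ then consists of all elements of $B_i$ that
commute with $P$.

A \emph{nice error basis} \cite{Knill} on $\C^d$ is a family of unitaries
$(W_\ell)_{\ell\in L}$, indexed by a group of order $d^2$, such that
$W_e=I$, $W_\ell W_m$ is a multiple of $W_{\ell m}$, and $\Tr W_\ell=0$ for
$\ell\ne e$. It is an orthogonal basis of $B(\C^d)$. We normalize it by
$\det W_\ell=1$, so that it generates an irreducible group of order at most
$d^3$. The associated Bell basis is the orthonormal basis
\[
  \xi_\ell=d^{-1/2}\sum_{j=1}^dW_\ell e_j\otimes e_j\qquad(\ell\in L).
\]

\section{Elementary facts on records and gradings}\label{sec:basic}

\begin{lemma}\label{lem:records}
A protocol implements $\cE_P$ if and only if there are orthonormal vectors
$\phi_k\in\cK$, called its \emph{records}, with
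$V\xi=\sum_kP_k\xi\otimes\phi_k$.
\end{lemma}

\begin{proof}
The $P_k$ are linearly independent, so
$\xi\mapsto\sum_kP_k\xi\otimes e_k$ is a minimal Stinespring isometry of
$\cE_P$. The Stinespring isometries with environment $\cK$ are its
composites with the isometries $\C^\Sigma\to\cK$.
\end{proof}

Call $(l,k)\in\Sigma\times\Sigma$ an \emph{$i$-edge} if $P_lB_iP_k\ne0$.
This relation is symmetric.

\begin{lemma}\label{lem:connected}
Any two outcomes are joined by a chain of edges.
\end{lemma}

\begin{proof}
The sum of the $P_k$ over a connected component commutes with every $B_i$.
It is therefore $I$.
\end{proof}

Consequently finite generation and transitivity can always be arranged in
Definition~\ref{def:model}. One replaces $G_i$ by the subgroup generated by
the degrees that occur, and $\Omega$ by the orbit that contains $\Sigma$.

\begin{lemma}\label{lem:grading}
Let a full matrix algebra $B$ be graded by $G$, and let $(p_x)_{x\in X}$ be
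minimal projections of $B(e)$ with sum $I$. Fix an index $0\in X$. There
are elements $a_x\in G$ with $a_0=e$, a nice error basis $(W_\ell)$ indexed
by a subgroup $L\le G$, and a unitary identification
$B=B(\C^X\otimes\C^d)$, such that $p_x=e_{xx}\otimes I$ and
\[
  e_{xy}\otimes W_\ell\in B(a_x\ell a_y^{-1}).
\]
\end{lemma}

\begin{proof}
The nonzero space $p_xBp_0$ is spanned by homogeneous elements. Choose a
nonzero one, $v_x$, with $v_0=p_0$, and call its degree $a_x$. By
minimality, $v_x^*v_x\in\C p_0$ and $v_xv_x^*\in\C p_x$. After scaling,
$v_x^*v_x=p_0$ and $v_xv_x^*=p_x$. Identify $\Ran p_0$ with $\C^d$, and
$v_x\xi$ with $e_x\otimes\xi$.

In the graded algebra $p_0Bp_0=B(\C^d)$, the elements of degree $e$ are
scalars. Hence every nonzero homogeneous element is a multiple of a
unitary, and two of the same degree are proportional. The degrees that
occur form a subgroup $L$ of order $d^2$. Choose a unitary $W_\ell$ of
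determinant one in each degree, with $W_e=I$. For $\ell\ne e$, left
multiplication by $W_\ell$ has zero diagonal in the basis $(W_m)$. Its
trace is $d\Tr W_\ell$, so $\Tr W_\ell=0$. Finally
$e_{xy}\otimes W_\ell=v_xW_\ell v_y^*$.
\end{proof}

Given a model, we apply this lemma at every site and obtain
$\cH_i=\C^{X_i}\otimes\C^{d_i}$ and subgroups $L_i\le G_i$. For tuples
$x\in\prod_iX_i$ and $\ell\in\prod_iL_i$, put
$a_x=(a_{x_1},\dots,a_{x_n})\in G$ and
$W_\ell=W_{\ell_1}\otimes\dots\otimes W_{\ell_n}$.

\begin{lemma}\label{lem:block}
In this notation there are projections $Q_\omega$, $\omega\in\Omega$, on
$\bigotimes_i\C^{d_i}$, with sum $I$, such that
\begin{equation}\label{eq:block}
  P_\omega=\sum_xe_{xx}\otimes Q_{a_x^{-1}\omega},
  \qquad W_\ell Q_\omega W_\ell^*=Q_{\ell\omega}.
\end{equation}
The points with $Q_\omega\ne0$ form one orbit of $\prod_iL_i$. If the model
is free, every unit vector in the range of a $Q_\omega$ has maximally mixed
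reduced state on each $\C^{d_i}$.
\end{lemma}

\begin{proof}
By \eqref{eq:covariance}, $P_\omega$ commutes with every $e_{xx}\otimes I$.
Let $Q_\omega$ be its block at $x=(0,\dots,0)$. Applying
\eqref{eq:covariance} to $e_{x0}\otimes I$ and to $e_{00}\otimes W_\ell$
gives \eqref{eq:block}. The sum of the $Q_\omega$ over an orbit commutes
with all $W_\ell$, so it is $0$ or $I$.

Suppose that the model is free and $\xi\in\Ran Q_\omega$. For
$e\ne\ell\in L_i$, the vector $W_\ell\xi$ lies in $\Ran Q_{\ell\omega}$ and
is orthogonal to $\xi$. The reduced state of $\xi$ on $\C^{d_i}$ is thus
orthogonal to every nontrivial element of the error basis, and is scalar.
\end{proof}

\section{Localizable ideal measurements}\label{sec:main}

We begin with the measurements for which a protocol can be written down at
once.

\begin{proposition}\label{prop:teleport}
Suppose that, for each $i$, an irreducible closed subgroup
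$N_i\le U(\cH_i)$ permutes the projections of $P$ by conjugation. Then $P$
is localizable with readout.
\end{proposition}

\begin{proof}
For $u\in N_i$ define a linear functional on $\cH_i\otimes\overline{\cH_i}$
by $\beta_u(\xi\otimes\bar\eta)=\langle\xi,u\eta\rangle$. By Schur's
orthogonality relations, the Haar average of $\beta_u^*\beta_u$ is a
positive multiple of $I$. By Carath\'eodory's theorem,
$\sum_uc_u\beta_u^*\beta_u=I$ for finitely many $u\in N_i$ and weights
$c_u>0$.

Fix an outcome $k$ and an orthonormal basis $(\eta_j)$ of $\cH$. The
parties share the normalization of
\[
  \sum_j\bar\eta_j\otimes P_k\eta_j\in\overline\cH\otimes\cH,
\]
party $i$ holding $\overline{\cH_i}\otimes\cH_i$. Party $i$ measures its
input together with $\overline{\cH_i}$, using the Kraus operators
$\sqrt{c_u}\,\beta_u$. On obtaining $u_i$, it applies $u_i$ to the
remaining copy of $\cH_i$, which is its output.

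Put $u=u_1\otimes\dots\otimes u_n$. For these results, an input $\xi$ is
sent to a fixed multiple of
\[
  u\sum_j\langle\xi,u\eta_j\rangle P_k\eta_j=uP_ku^*\xi .
\]
Now $uP_ku^*=P_l$ for an outcome $l$ determined by $u_1,\dots,u_n$. The
total operation belonging to $l$ is therefore
$\rho\mapsto\gamma_lP_l\rho P_l$, and $\gamma_l=1$ because the sum of these
operations preserves the trace.
\end{proof}

\subsection{The classification for any number of parties}

\begin{theorem}[Classification of localizable measurements]\label{thm:main}
For a measurement $P$ on $\cH_1\otimes\dots\otimes\cH_n$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $P$ is localizable.
\item[(ii)] $P$ has a finite model.
\item[(iii)] There are finite-dimensional spaces
$\widehat\cH_i\supseteq\cH_i$, irreducible finite groups
$N_i\le U(\widehat\cH_i)$, and a measurement $\widehat P$ on
$\bigotimes_i\widehat\cH_i$ whose projections are permuted by every $N_i$,
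leave $\cH$ invariant, and restrict to $P$.
\item[(iv)] $P$ is localizable with readout.
\end{enumerate}
\end{theorem}

\textbf{Plan of the proof.}
The main implication is (i)$\Rightarrow$(ii). The next lemma extracts a
free model from any protocol, using only that the algebras $M_i$ commute.
Its groups act on the ancilla and may be infinite. For a tensor protocol
they commute with reduced density operators, whose nonzero eigenvalues have
finite multiplicity. This gives finite-dimensional representations, which
we then reduce to a finite field.

\begin{lemma}\label{lem:key}
Suppose that a protocol implements $\cE_P$. There are a unit vector
$\phi\in\cK$, finite cyclic groups $C_1,\dots,C_n$, and a free model of $P$
with the following properties.
\begin{enumerate}
\item[(a)] $G_i\le\Gamma_i\times C_i$, where $\Gamma_i$ is the group of
unitaries $u\in M_i$ such that $u\phi$ and $\phi$ induce the same state on
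$M_i$.
\item[(b)] $\Omega$ is the orbit of $(\phi,0)$ under the natural action of
$G$ on $\cK\times(C_1\times\dots\times C_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_k$ be the records. In the first two steps we fix a party $i$ and
write
\[
  f_{lk}(m)=\langle m\phi_k,\phi_l\rangle\quad(m\in M_i),
  \qquad s_k=f_{kk}.
\]

\emph{Step 1: splitting the local algebra.}
Let $a\in B_i$ and $m\in M_i$. The unitaries $U_j$ with $j\ne i$ commute
with $U_i$ and with $a\otimes m$. Thus $V^*(a\otimes m)V$ is obtained from
$U_i^*(a\otimes m)U_i\in B_i\otimes M_i$ by applying the vector state of
$\psi$ to the second factor. Hence
\begin{equation}\label{eq:schur}
  \sum_{l,k}f_{lk}(m)\,P_laP_k=V^*(a\otimes m)V\in B_i .
\end{equation}
Consider the functions $h$ on $\Sigma\times\Sigma$ for which
$a\mapsto\sum h(l,k)P_laP_k$ maps $B_i$ into itself. They form a unital
algebra under pointwise operations. By \eqref{eq:schur} it contains every
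function $(l,k)\mapsto f_{lk}(m)$. Put $(l,k)\sim(l',k')$ if
$f_{lk}=f_{l'k'}$. By polynomial interpolation, the algebra contains the
indicator of every equivalence class $E$. Therefore
\begin{equation}\label{eq:split}
  B_i=\bigoplus_EB_i^E,\qquad
  B_i^E=\{a\in B_i:\ P_laP_k=0\text{ for }(l,k)\notin E\}.
\end{equation}

\emph{Step 2: each class is implemented by one partial isometry.}
For a normal state $s$ of $M_i$, let $p(s)$ be its support projection. If a
vector $\eta$ induces $s$, then $p(s)$ is the projection onto
$\overline{M_i'\eta}$. By an \emph{arrow} $v\colon s\to s'$ we mean an
element $v\in M_i$ with
\[
  v^*v=p(s),\qquad vv^*=p(s'),\qquad s'(m)=s(v^*mv)\quad(m\in M_i).
\]
Arrows form a groupoid under multiplication, with inverse $v^*$.

For $a\in B_i$ put $\alpha(a)=U_i(a\otimes I)U_i^*\in B_i\otimes M_i$. Then
$\alpha(a)V=Va$ and, taking adjoints, $V^*\alpha(a)=aV^*$. If $m'\in M_i'$,
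then $I\otimes m'$ commutes with $\alpha(a)$. It follows that
\[
  V^*(I\otimes m')V=\sum_k\langle m'\phi_k,\phi_k\rangle P_k
\]
commutes with $B_i$. In other words,
\begin{equation}\label{eq:commutant}
  \phi_k\text{ and }\phi_l\text{ induce the same state on }M_i'
  \text{ if }(l,k)\text{ is an $i$-edge}.
\end{equation}
For such an edge, $m'\phi_k\mapsto m'\phi_l$ extends to an isometry of
$\overline{M_i'\phi_k}$ onto $\overline{M_i'\phi_l}$. Extended by zero, it
commutes with $M_i'$. It is thus an arrow $v\colon s_k\to s_l$ with
$v\phi_k=\phi_l$.

Now let $(l',k')\sim(l,k)$. Then
$\langle v\phi_{k'},\phi_{l'}\rangle=f_{lk}(v)=1$. Since $\|v\|\le1$,
equality in the Cauchy--Schwarz inequality gives $v\phi_{k'}=\phi_{l'}$ and
$v^*\phi_{l'}=\phi_{k'}$. Consequently
$s_{k'}(m)=f_{l'k'}(vm)=f_{lk}(vm)=s_k(m)$. We have shown that
\begin{equation}\label{eq:one-arrow}
  s_{k'}=s_k\quad\text{and}\quad v\phi_{k'}=\phi_{l'}
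  \qquad\text{for all }(l',k')\sim(l,k).
\end{equation}

\emph{Step 3: the groups.}
Let $C_i$ be the finite set of states induced on $M_i$ by the records. Any
two of them are joined by an arrow. Indeed, an $i$-edge gives an arrow, and
a $j$-edge with $j\ne i$ does not change the state, by
\eqref{eq:commutant} and $M_i\subseteq M_j'$; now use
Lemma~\ref{lem:connected}. Fix one record $\phi$. Give each $C_i$ the
structure of a cyclic group whose zero is the state induced by $\phi$.
Choose arrows $t_s\colon0\to s$ for $s\in C_i$, with $t_0=p(0)$, and let
$\Gamma_i^0$ be the group of arrows $0\to0$.

Let $\Omega$ be the set of unit vectors in $\cK$ that induce, for every
$i$, a state in $C_i$ on $M_i$. If $\eta\in\Omega$ induces $s\in C_i$, put
\[
  (u,c)\cdot\eta=t_{s+c}\,u\,t_s^*\,\eta
  \qquad\bigl((u,c)\in\Gamma_i^0\times C_i\bigr).
\]
This vector induces $s+c$ on $M_i$, and it induces the same state as $\eta$
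on $M_i'$. We obtain an action of $\Gamma_i^0\times C_i$ on $\Omega$. The
actions of different parties commute, because their operators commute and
neither changes the state induced on the algebra of the other. Each action
is free. For if $(u,c)\cdot\eta=\eta$, then $c=0$, and $t_sut_s^*$ fixes
$M_i'\eta$ pointwise. Hence $t_sut_s^*=p(s)$ and $u=p(0)$.

\emph{Step 4: the gradings.}
Identify $k\in\Sigma$ with $\phi_k\in\Omega$. For
$g\in\Gamma_i^0\times C_i$ define
\[
  B_i(g)=\{a\in B_i:\ P_laP_k=0\text{ whenever }l\ne gk\}.
\]
These spaces satisfy the product and adjoint rules of a grading, and their
sum is direct by freeness. If $B_i^E\ne0$, then $E$ contains an $i$-edge
$(l,k)$, with arrow $v\colon s_k\to s_l$. By \eqref{eq:one-arrow},
\[
  B_i^E\subseteq B_i(g),\qquad g=(t_{s_l}^*\,v\,t_{s_k},\ s_l-s_k).
\]
By \eqref{eq:split}, the spaces $B_i(g)$ span $B_i$.

Let $G_i$ be generated by the degrees that occur, and replace $\Omega$ by
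the orbit of $\phi$, which contains $\Sigma$ by
Lemma~\ref{lem:connected}. This is a free model. The map
$u\mapsto u+I-p(0)$ embeds $\Gamma_i^0$ in $\Gamma_i$, which gives (a). An
element $((u_i,c_i))_i$ of $G$ fixes $\phi$ exactly when all $c_i$ vanish
and $u_1\cdots u_n\phi=\phi$. Thus $\phi$ and $(\phi,0)$ have the same
stabilizer, and their orbits may be identified. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). A model can be pushed forward along homomorphisms
$G_i\to\bar G_i$ and an equivariant map $\Omega\to\bar\Omega$ that is
injective on $\Sigma$. One adds up the homogeneous components whose degrees
have the same image, and \eqref{eq:model} persists. We do this twice,
starting from the model that Lemma~\ref{lem:key} assigns to a tensor
protocol. Write $C=\prod_iC_i$.

Let $\rho_i$ be the reduced density operator of $\phi$ on $\cK_i$. The
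group $\Gamma_i$ commutes with $\rho_i$, hence with its spectral projection
$q_i$ for $[\varepsilon,1]$, which has finite rank $r_i$. Put
$q=\bigotimes_iq_i$. As $\varepsilon\downarrow0$ we have $q\phi\to\phi$,
and so $q\eta\to\eta$ for every $\eta$ in the orbit of $\phi$. For small
$\varepsilon$, the equivariant map $(\eta,c)\mapsto(q\eta,c)$ is therefore
injective on the finite set $\Sigma$. We may thus assume that
\[
  G_i\le GL_{r_i}(\C)\times C_i,\qquad
  \Omega\subseteq(\C^{r_1}\otimes\dots\otimes\C^{r_n})\times C.
\]

Choose finite symmetric generating sets for the $G_i$. Let $R\subseteq\C$
be the ring generated by their matrix entries, by the coordinates of the
vectors attached to the points of $\Sigma$, and by the inverses of all
nonzero differences of these coordinates. The groups and the orbit are
defined over $R$. Since $R$ is finitely generated, its quotient by a
maximal ideal is a finite field. Reduction modulo that ideal is
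equivariant. It is injective on $\Sigma$, because distinct coordinates
differ by units of $R$. The resulting model is finite.

(ii)$\Rightarrow$(iii). In the notation of Lemma~\ref{lem:block}, put
\[
  \widehat\cH_i=\C^{G_i\times X_i}\otimes\C^{d_i},\qquad
  \widehat P_\omega=\sum_{g\in G}\sum_x
      e_{(g,x)(g,x)}\otimes Q_{g^{-1}\omega}\quad(\omega\in\Omega).
\]
These projections have sum $I$. Embed $\cH_i$ in $\widehat\cH_i$ by
$e_x\otimes\xi\mapsto e_{(a_x,x)}\otimes\xi$. By \eqref{eq:block},
$\widehat P_\omega$ leaves $\cH$ invariant and restricts to $P_\omega$. Let
$N_i$ be generated by the following unitaries on $\widehat\cH_i$:
\begin{enumerate}
\item the diagonal sign matrices on $\C^{G_i\times X_i}$ and the
permutations of $X_i$;
\item the translations $e_{(g,x)}\mapsto e_{(hg,x)}$, for $h\in G_i$;
\item the maps
$e_{(g,x)}\otimes\xi\mapsto e_{(g\ell^{-1},x)}\otimes W_\ell\xi$, for
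$\ell\in L_i$.
\end{enumerate}
Those in (1) fix every $\widehat P_\omega$, and so do those in (3), by
\eqref{eq:block}. Those in (2) send $\widehat P_\omega$ to
$\widehat P_{h\omega}$. Every element of $N_i$ is a signed permutation
matrix tensored with an element of the finite group generated by the
$W_\ell$, so $N_i$ is finite. The unitaries in (1) and (2) generate the
algebra $B(\C^{G_i\times X_i})\otimes I$. Together with (3) they generate
$B(\widehat\cH_i)$, so $N_i$ is irreducible.

(iii)$\Rightarrow$(iv). Apply Proposition~\ref{prop:teleport} to
$\widehat P$. An input in $\cH$ gives an output in $\cH$. Each party ends
with a channel from $\widehat\cH_i$ to $\cH_i$ that is the identity on
states supported in $\cH_i$.

(iv)$\Rightarrow$(i). Discard the classical results.
\end{proof}

\subsection{Complete measurements, qubits and rigidity}

\begin{corollary}\label{cor:complete}
For a complete measurement $P$, the following are equivalent.
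\begin{enumerate}
\item[(i)] $P$ is localizable.
\item[(ii)] $P$ is commuting-localizable.
\item[(iii)] There are factorizations $\cH_i=\C^{X_i}\otimes\C^{d_i}$, a
nice error basis on each $\C^{d_i}$, and a vector
$\xi\in\bigotimes_i\C^{d_i}$, such that the ranges of the $P_k$ are
exactly the lines spanned by the vectors
\[
  e_{x_1}\otimes\dots\otimes e_{x_n}\otimes
  (W_{\ell_1}\otimes\dots\otimes W_{\ell_n})\xi .
\]
\item[(iv)] For each $i$, the unitaries on $\cH_i$ that permute the $P_k$
act irreducibly.
\end{enumerate}
If all $\cH_i$ have the same prime dimension $p$, these conditions hold
exactly when $P$ is equivalent to the measurement in a stabilizer basis,
that is, in the joint eigenbasis of a maximal commuting family of Weyl
operators.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Under (ii), Lemmas~\ref{lem:key}
and~\ref{lem:block} apply. Since the $P_k$ have rank one, they are exactly
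the nonzero projections $e_{xx}\otimes Q_\omega$, and (iii) follows. The
lines in (iii) are permuted by the signed permutation matrices on
$\C^{X_i}$ and by the error basis on $\C^{d_i}$, which gives (iv).
Proposition~\ref{prop:teleport} shows that (iv) implies (i).

In prime dimension, $d_i=1$ or $d_i=p$. In the first case the clock and
shift matrices on $\C^{X_i}$ permute the lines. In the second case $L_i$
has order $p^2$, and it is not cyclic because the $W_\ell$ do not all
commute. Two generators can then be rescaled to unitaries of order $p$ that
commute up to a primitive $p$th root of unity. So the error basis is
conjugate, up to phases, to the Weyl basis. After local unitaries, the Weyl
operators therefore define an action of $(\mathbb Z/p)^{2n}$ on the $p^n$
lines. It is transitive by irreducibility, so its kernel has order $p^n$.
The $p^n$ Weyl operators in the kernel are diagonal in the basis and
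linearly independent, so the basis is a stabilizer basis. Conversely, the
Weyl operators permute the lines of any stabilizer basis.
\end{proof}

\begin{corollary}\label{cor:qubits}
Let $\dim\cH_i=2$ for all $i$. A measurement is localizable if and only if
it is commuting-localizable, and if and only if it consists of the joint
spectral projections of a commuting family of product unitaries.
\end{corollary}

\begin{proof}
Let $P$ be commuting-localizable, and take a model in which $G_i$ is
generated by the degrees that occur. By Lemma~\ref{lem:grading}, $G_i$ is
cyclic if $d_i=1$ and has order four if $d_i=2$. Thus $G$ is abelian, and
$\Omega$ may be identified with a quotient group of $G$. For a character
$\chi$ of $\Omega$, put $Z_\chi=\sum_k\chi(k)P_k$. By
\eqref{eq:covariance}, $Z_\chi aZ_\chi^*=\chi(g)a$ for $a\in B_i(g)$. Hence
$Z_\chi$ normalizes every $B_i$ and is a product unitary. The characters
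separate the outcomes.

Conversely, if $P$ is the joint spectral measurement of commuting product
unitaries, then $\cE_P$ is the Haar average of conjugation over the compact
group that they generate. It is a finite mixture of conjugations by product
unitaries, and shared randomness implements it.
\end{proof}

\begin{corollary}\label{cor:finite}
For fixed $\cH_1,\dots,\cH_n$ there are only finitely many equivalence
classes of commuting-localizable measurements.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:block}. The group $U(d)$ has finitely many conjugacy
classes of subgroups of order at most $d^3$. We may therefore fix the $d_i$
and the finite irreducible group $N$ generated by the $W_\ell$. It permutes
the nonzero $Q_\omega$ transitively, so its representation is induced from
the representation of a stabilizer on $\Ran Q_\omega$. The latter is
irreducible and, by Frobenius reciprocity, occurs once in the restriction.
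Hence $Q_\omega$ is an isotypic projection of a subgroup of $N$. There are
finitely many of these, and \eqref{eq:block} completes the proof.
\end{proof}

\section{Approximate and commuting protocols}\label{sec:other}

\subsection{Models with infinite groups}

Let $\F_1,\dots,\F_n$ be finitely generated free groups. Call a function on
$\prod_i\F_i$ \emph{spatial} if it lies in the pointwise closure of the
functions
\[
  w\longmapsto
  \langle(\pi_1(w_1)\otimes\dots\otimes\pi_n(w_n))\eta,\eta\rangle,
\]
where the $\pi_i$ are unitary representations and $\eta$ is a unit vector.
Spatial functions are closed under products and convex combinations. In a
faithful representation of a unital $C^*$-algebra, the convex combinations
of vector states are weak-$*$ dense in the state space. Hence the spatial
functions are exactly the restrictions of states of the minimal tensor
product of the full group algebras $C^*(\F_i)$.

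A model is \emph{spatial} if, for some surjections $\F_i\to G_i$, the
indicator of the stabilizer in $\prod_i\F_i$ of a point of $\Omega$ is
spatial. The choice of the point does not matter, as one sees by
translating $\eta$.

\begin{theorem}\label{thm:other}
A measurement is commuting-localizable if and only if it has a model. It is
approximately localizable if and only if it has a spatial model. In both
cases the model can be chosen free.
\end{theorem}

\begin{proof}
\emph{Commuting protocols.} Necessity is Lemma~\ref{lem:key}. Conversely,
take a model, let $\lambda$ be the permutation representation of $G$ on
$\ell^2(\Omega)$, and put
\[
  \cK=\cH\otimes\ell^2(\Omega),\qquad
  M_i=B_i\otimes\lambda(G_i)'',\qquad
  V_0\xi=\sum_kP_k\xi\otimes e_k\in\cK .
\]
The formula $\alpha_i(a)=a\otimes\lambda(g)$, for $a\in B_i(g)$, defines a
unital $*$-homomorphism $B_i\to M_i$. By \eqref{eq:covariance},
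$\alpha_i(a)V_0=V_0a$. Let $J_i\in B_i\otimes B_i$ exchange the two copies
of $\cH_i$ in $\cH\otimes\cH$, and put
\[
  T_i=(\mathrm{id}\otimes\alpha_i)(J_i),\qquad
  U_i=(J_i\otimes I)T_i,\qquad \psi=V_0\eta,
\]
where $\eta\in\cH$ is any unit vector. Each $U_i$ is a unitary in
$B_i\otimes M_i$. Since $T_i(I\otimes V_0)=(I\otimes V_0)J_i$, we have
$T_1\cdots T_n(\xi\otimes\psi)=\eta\otimes V_0\xi$. Therefore
\[
  U_1\cdots U_n(\xi\otimes\psi)=\sum_kP_k\xi\otimes(\eta\otimes e_k),
\]
and this protocol implements $\cE_P$.

\emph{A spatial model gives approximate protocols.} The indicator of the
stabilizer of $\omega$ is the coefficient of $\lambda$ at the cyclic vector
$e_\omega$. If it is spatial, $\lambda$ extends to the minimal tensor
product of the $C^*(\F_i)$. The minimal tensor product $D$ of the algebras
$D_i=B_i\otimes C^*(\F_i)$ then acts on $\cK$, and $\psi$ defines a state
of $D$.

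Each $U_i$ is a product of two self-adjoint unitaries in the image of
$B_i\otimes D_i$. These are exponentials of skew-adjoint elements of the
image, so $U_i$ lifts to a unitary in $B_i\otimes D_i$. With the lifts
fixed, every state of $D$ determines a channel on $\cH$. The dependence is
weak-$*$ continuous, and the state of $\psi$ gives $\cE_P$. Represent each
$D_i$ faithfully on a space $\cK_i$, and approximate this state by convex
combinations of vector states on $\bigotimes_i\cK_i$. The resulting
channels come from tensor protocols and converge to $\cE_P$.

\emph{Approximate protocols give a spatial model.} Take tensor protocols,
indexed by $\nu\in\mathbb N$, whose channels converge to $\cE_P$. Let $\cK$
be the Hilbert space ultraproduct of their ancilla spaces along a free
ultrafilter. The $C^*$-algebra $A_i$ of bounded sequences in
$\prod_\nu B(\cK_i^\nu)$ acts on $\cK$; let $M_i$ be the von Neumann
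algebra that it generates. The sequences $(\psi^\nu)$ and $(U_i^\nu)$
define a protocol that implements $\cE_P$.

Take its free model from Lemma~\ref{lem:key}. Choose surjections
$\F_i\to G_i\le\Gamma_i\times C_i$, written $w\mapsto(u_i(w),c_i(w))$. We
claim that
\[
  f_1(w)=\langle u_1(w_1)\cdots u_n(w_n)\phi,\phi\rangle
\]
is spatial. Write the image under $u_i$ of each free generator as the
exponential of a skew-adjoint element of $M_i$. By Kaplansky's density
theorem, it is a $*$-strong limit of images of unitaries of $A_i$. It
therefore suffices to treat the case in which each $u_i$ comes from a
homomorphism $\F_i\to U(A_i)$. In that case, represent $\phi$ by a sequence
of unit vectors. Then $f_1$ is an ultralimit of coefficients of tensor
product representations, which proves the claim.

The indicator $f_2$ of the set where all $c_i(w_i)$ vanish is spatial,
being a coefficient of the tensor product of the regular representations of
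the $C_i$. The function $f=f_1f_2$ satisfies $|f|\le1$, and $f(w)=1$
exactly when $w$ fixes $(\phi,0)$. The spatial functions $((1+f)/2)^j$ thus
converge, as $j\to\infty$, to the indicator of the stabilizer.
\end{proof}

In particular, approximate localizability lies between the other two
notions. By Corollaries~\ref{cor:complete} and~\ref{cor:qubits}, all three
coincide for complete measurements and for qubits.

\subsection{The normal form for two parties}

A finitely generated group $\F/N$, with $\F$ free of finite rank, is
\emph{hyperlinear} if the indicator of $N$ is a pointwise limit of
normalized traces of finite-dimensional unitary representations of $\F$. A
general group is hyperlinear if its finitely generated subgroups are.
Finite groups and solvable groups are hyperlinear, and the class is closed
under direct products; see \cite{Pestov}.

We use the following theorem of Kirchberg \cite{Kirchberg}, in the form
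given in \cite[Theorem~6.2.7]{BO}. Let $\tau$ be a tracial state on a
unital $C^*$-algebra $A$, and suppose that
$a\otimes b^{\mathrm{op}}\mapsto\tau(ab)$ is continuous for the minimal
tensor norm. Then there is a net of unital completely positive maps
$\Phi_\nu$ from $A$ to matrix algebras such that
\begin{equation}\label{eq:kirchberg}
  \tr\Phi_\nu(a)\to\tau(a),\qquad
  \|\Phi_\nu(ab)-\Phi_\nu(a)\Phi_\nu(b)\|_2\to0\qquad(a,b\in A).
\end{equation}
Here $\tr$ is the normalized trace and $\|\cdot\|_2$ is its Hilbert norm.

Let $\Gamma$ be a group. A \emph{$\Gamma$-measurement} is a measurement of
the form \eqref{eq:group-measurement}, where $(a_x)_{x\in X}$ and
$(b_y)_{y\in Y}$ are finite families in $\Gamma$, and $(\xi_\ell)$ is the
Bell basis of a nice error basis indexed by a subgroup $L\le\Gamma$.
Repetitions in the families and the value $d=1$ are allowed.

\begin{theorem}\label{thm:two}
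Let $P$ be a measurement on $\cH_1\otimes\cH_2$.
\begin{enumerate}
\item[(a)] $P$ is localizable if and only if it is equivalent to a
$\Gamma$-measurement with $\Gamma$ finite.
\item[(b)] $P$ is approximately localizable if and only if it is equivalent
to a $\Gamma$-measurement with $\Gamma$ hyperlinear.
\item[(c)] $P$ is commuting-localizable if and only if it is equivalent to
a $\Gamma$-measurement for some group $\Gamma$.
\end{enumerate}
If $P$ is diagonal in a product basis $(e_x\otimes e_y)$, then in each case
one may take $d=1$ and use this basis.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We may assume that $\Gamma$ is finitely generated. Put
$G_1=G_2=\Omega=\Gamma$, with $(g,h)\omega=g\omega h^{-1}$. Assign degrees
by
\[
  \deg(e_{xx'}\otimes W_m)=a_x\,m\,a_{x'}^{-1},\qquad
  \deg(W_m^{\mathsf T}\otimes e_{yy'})=b_y^{-1}m^{-1}b_{y'} .
\]
These are gradings of $B_1$ and $B_2$. Up to phases,
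$(W_m\otimes I)\xi_\ell=\xi_{m\ell}$ and
$(I\otimes W_m^{\mathsf T})\xi_\ell=\xi_{\ell m}$, so \eqref{eq:model}
holds. The model is finite if $\Gamma$ is finite.

Suppose that $\Gamma=\F/N$ is hyperlinear, with approximating
representations $\pi_\nu$. The indicator of the stabilizer of $e$ in
$\F\times\F$ is the limit of $\tr(\pi_\nu(w)\pi_\nu(w')^*)$. This is the
coefficient of $\pi_\nu(w)\otimes\overline{\pi_\nu(w')}$ at a maximally
entangled vector, so the model is spatial. Theorems~\ref{thm:main}
and~\ref{thm:other} give sufficiency in all three cases.

\emph{Necessity in \textup{(c)}.} Take a free model and apply
Lemma~\ref{lem:block}. Write $a_x\in G_1$ and $b_y\in G_2$ for the elements
that Lemma~\ref{lem:grading} provides at the two sites. Choose $\omega$
with $Q_\omega\ne0$, and a unit vector in its range. Both reduced states of
this vector are maximally mixed. Hence $d_1=d_2=d$, and after a change of
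basis in the second copy of $\C^d$ the vector is $\xi_e$.

The vectors $\xi_\ell$, $\ell\in L_1$, form a basis of $\C^d\otimes\C^d$,
and $\xi_\ell\in\Ran Q_{\ell\omega}$. Thus the points at which $Q$ is
nonzero form the set $L_1\omega$. By symmetry this set is also $L_2\omega$.
By \eqref{eq:block}, the vector $e_x\otimes\xi_\ell\otimes e_y$ belongs to
the outcome $(a_x\ell,b_y)\omega$.

Since both factors act freely, the stabilizer of $\omega$ is the graph of
an injective homomorphism $\theta\colon\Lambda\to G_2$ defined on a
subgroup $\Lambda\le G_1$. The equality $L_1\omega=L_2\omega$ gives
$L_1\le\Lambda$. Choose representatives for $G_1/\Lambda$ and for
$G_2/\theta(\Lambda)$, and write
\[
  a_x=r_xh_x,\qquad b_y=r'_y\,\theta(h'_y)^{-1},
\]
with representatives $r_x,r'_y$ and with $h_x,h'_y\in\Lambda$. Then
\[
  (a_x\ell,b_y)\omega=(r_x\,h_x\ell h'_y,\ r'_y)\,\omega .
\]
Two such points coincide exactly when the triples
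$(r_x,\,h_x\ell h'_y,\,r'_y)$ coincide. Indeed, equality of the points puts
the two elements $r'_y$ in one coset of $\theta(\Lambda)$, so they are
equal. Freeness of $G_1$ then makes the first components equal, and these
determine $r_x$ and $h_x\ell h'_y$.

Let $\Lambda_0$ be generated by $L_1$, the $h_x$ and the $h'_y$. Label the
finitely many representatives that occur by distinct elements of a finite
cyclic group $Z$. Then $P$ is the $\Gamma$-measurement for
\[
  \Gamma=Z\times\Lambda_0\times Z,
\]
the subgroup $\{0\}\times L_1\times\{0\}$, and the elements $(r_x,h_x,0)$
and $(0,h'_y,r'_y)$.

If $P$ is diagonal in a product basis, the rank-one projections of the two
local bases commute with $P$. They have degree $e$ by freeness. Using them
in Lemma~\ref{lem:grading} gives $d=1$ and the given basis.

\emph{Necessity in \textup{(a)}.} By Theorem~\ref{thm:main}(iv), some
tensor protocol for $P$ has finite-dimensional ancillas. Use its model from
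Lemma~\ref{lem:key} in the construction above. Then $G_1$ is linear, so
$\Gamma$ is a finitely generated linear group. It is residually finite by
Mal'cev's theorem \cite{Malcev}. Pass to a finite quotient that is
injective on $L_1$ and on the set of outcomes.

\emph{Necessity in \textup{(b)}.} Use a free spatial model in the
construction above. It suffices to show that $\Lambda_0$ is hyperlinear.
Choose a surjection $\pi\colon\F\to\Lambda_0$ from a free group of finite
rank. The indicator $\tau$ of its kernel is a tracial state on $C^*(\F)$.
Lift $\pi$ and $\theta\pi$ to homomorphisms $\F\to\F_1$ and $\F\to\F_2$.
The pair $(\pi(w),\theta\pi(w'))$ fixes $\omega$ exactly when
$\pi(w)=\pi(w')$. Pulling back the indicator of the stabilizer, we find
that
\[
  (w,w')\longmapsto\tau(ww'^{-1})
\]
is spatial on $\F\times\F$. Inversion identifies $C^*(\F)$ with its
opposite algebra, so Kirchberg's theorem applies to $\tau$.

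By \eqref{eq:kirchberg}, the image under $\Phi_\nu$ of each free generator
is a contraction whose $\|\cdot\|_2$-distance to a unitary tends to zero.
These unitaries define representations $\pi_\nu$ of $\F$ with
$\|\pi_\nu(w)-\Phi_\nu(w)\|_2\to0$ for every $w$. Hence
$\tr\pi_\nu(w)\to\tau(w)$, and $\Lambda_0$ is hyperlinear.
\end{proof}

\begin{example}
Let $s,t\in S_3$ be distinct transpositions. Assign to the standard basis
of $\C^3\otimes\C^3$ the outcomes
\[
  \begin{pmatrix} e&s&t\\ s&e&st\\ t&ts&e\end{pmatrix}.
\]
This measurement has ranks $3,2,2,1,1$, and it is localizable by
Theorem~\ref{thm:two}(a). A product unitary that is a function of the
outcome has diagonal entries $\alpha_x\beta_y$, with
$\alpha_1\beta_2=\alpha_2\beta_1$ and $\alpha_1\beta_3=\alpha_3\beta_1$.
Then $\alpha_2\beta_3=\alpha_3\beta_2$, so it does not distinguish $st$
from $ts$. Thus the description in Corollary~\ref{cor:qubits} does not
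extend to qutrits.
\end{example}

\section{An application to undecidability}\label{sec:undec}

A \emph{table} is a function $f$ on $X\times X$, with $X$ finite, taken up
to relabelling of its values. It defines the measurement $P^f$ on
$\C^X\otimes\C^X$ in which $e_x\otimes e_y$ has outcome $f(x,y)$. We say
that $f$ is \emph{realized} in $\Gamma$ if there are $a_x,b_y\in\Gamma$
with
\[
  f(x,y)=f(x',y')\iff a_xb_y=a_{x'}b_{y'} .
\]
By Theorem~\ref{thm:two}, the three kinds of localizability of $P^f$ mean
that $f$ is realized in a finite, a hyperlinear, or an arbitrary group. The
link between such embedding questions and word problems is due to Evans
\cite{Evans}. We need three results about groups.
\begin{itemize}
\item There is a finitely presented group in which no algorithm decides
whether a word has trivial image in every finite quotient (Slobodskoi
\cite{Slobodskoi}; see \cite[Theorem~2.1]{BW}).
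\item There is a finitely presented solvable group with undecidable word
problem (Kharlampovich \cite{Kh}).
\item The group $\langle a,b\mid ab^3a^{-1}=b^2\rangle$ is hyperlinear and
not residually finite (see R\u adulescu \cite{Radulescu}).
\end{itemize}

\begin{corollary}\label{cor:undecidable}
\begin{enumerate}
\item[(a)] For each of the three kinds of localizability, no algorithm
decides from a table $f$ whether $P^f$ has that property.
\item[(b)] No computable function of $|X|$ bounds the Schmidt rank needed
to implement a localizable $P^f$.
\item[(c)] Some $P^f$ is approximately localizable but not localizable,
even with infinite-dimensional ancillas.
\item[(d)] Every commuting-localizable bipartite measurement is
approximately localizable if and only if every group is hyperlinear.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be a finitely presented group and $w$ a word. By adding generators,
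one can effectively find a finite presentation of $H$ on a set $X$ that
contains a letter $\mathbf1$ and a letter for $w$, in which all relations
have the form $xy=z$. We include the relations $\mathbf1x=x$ for all
$x\in X$. Call a table on $X\times X$ \emph{admissible} if
\[
  f(x,y)=f(z,\mathbf1)\text{ for each relation }xy=z,
  \qquad f(w,\mathbf1)\ne f(\mathbf1,\mathbf1).
\]
The admissible tables form a computable finite list. We claim that one of
them is realized in $\Gamma$ if and only if some homomorphism
$\pi\colon H\to\Gamma$ has $\pi(w)\ne e$.

Given $\pi$, take $f(x,y)=\pi(x)\pi(y)$. Given a realization, multiply the
$a_x$ on the left and the $b_y$ on the right so that
$a_{\mathbf1}=b_{\mathbf1}=e$. The relation $\mathbf1x=x$ gives $b_x=a_x$.
Every relation $xy=z$ then gives $a_xa_y=a_z$, and $a_w\ne e$. This proves
the claim.

(a) An algorithm for localizability would decide whether $w$ survives in a
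finite quotient of Slobodskoi's group. Kharlampovich's group is
hyperlinear, so an algorithm for either of the other two properties would
solve its word problem.

(b) For a given bound on the Schmidt rank, the existence of a shared state
and two local channels that implement $\cE_{P^f}$ is a finite system of
real polynomial equations and inequalities with rational coefficients. Its
solvability is decidable by Tarski's theorem. A computable bound would
contradict (a).

(c) Let $H=\langle a,b\mid ab^3a^{-1}=b^2\rangle$, and let $w\ne e$ have
trivial image in every finite quotient. The table $f(x,y)=xy\in H$ is
admissible. It is realized in the hyperlinear group $H$ and, by the claim,
in no finite group.

(d) If all groups are hyperlinear, apply Theorem~\ref{thm:two}. Conversely,
assume that the two notions agree, and let $H=\F/N$ be finitely generated.
Let $X$ be its ball of radius $r$, and put $f(x,y)=xy$. This table is
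realized in $H$, hence in a hyperlinear group $\Gamma_r$. Normalizing as
above, we obtain an injective map $x\mapsto a_x$ with $a_xa_y=a_{xy}$
whenever $x,y,xy\in X$. It defines a homomorphism $\F\to\Gamma_r$ whose
kernel agrees with $N$ on words of length at most $r$. The indicator of
each such kernel is a limit of normalized traces of finite-dimensional
representations. Letting $r\to\infty$ shows that the same holds for $N$.
\end{proof}

A recent preprint of Alekseev, Liu and Thom \cite{ALT} proves that
non-hyperlinear groups exist. Given that result, which is used nowhere else
in this paper, parts (c) and (d) show that the three classes of ideal
measurements are all different.

\end{document}
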